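\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cum}{Cum}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
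\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Mirror symmetry for $\bP^1$ at finite coupling]{Equivariant mirror symmetry for the projective line at finite string coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Liu and Zong identified the equivariant descendant invariants of $\bP^1$, one genus at a time, with Laplace transforms of Eynard-Orantin invariants. We prove a version of their theorem in which the genus is summed and the string coupling is a number. The Gromov-Witten series converges in an explicit disc, for all K-theory classes and all complex parameters. For real parameters and the structure sheaf this disc is optimal. In that case, at imaginary coupling, the sum is a Laplace transform of the Stokes jumps of the Borel summed Eynard-Orantin series, and is a cumulant of a determinantal point process on the real line.
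\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equivariant descendant invariants of $\bP^1$ were determined by Okounkov-Pandharipande \cite{OP} through an operator formula, and by Givental \cite{G1,G2} through quantization. Fang-Liu-Zong \cite{FLZ} found the B-model. They showed that the genus $g$, $n$-point descendant series is the Laplace transform, along SYZ cycles, of the Eynard-Orantin invariant $\omega_{g,n}$ \cite{EO} of the equivariant Landau-Ginzburg mirror. Their work contains the Norbury-Scott conjecture \cite{NS,DOSS} and the Bouchard-Mari\~no conjecture \cite{BM} as limits.

It has since been extended to weighted projective lines and footballs \cite{T,L}, to Hurwitz Frobenius manifolds \cite{M}, and to open invariants \cite{YZ,LYZ}; see also \cite{AHY}. These results compare formal series in the string coupling $\ep$. One cannot simply add up the identities, since $\sum_g\ep^{2g-2+n}\omega_{g,n}$ diverges already for the Airy curve. We ask whether mirror symmetry for $\bP^1$ holds as an equality of functions of $\ep$, and for which $\ep$.

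\subsection{Main results}
Let $\w_1,\w_2$ be the equivariant parameters, $q$ the K\"ahler parameter, and $\kappa(\cL)$ the Gamma class framing of $\cL\in K_T(\bP^1)$. Put $u_j=1/z_j$, and $u_I=\sum_{j\in I}u_j$ for nonempty $I\subset\{1,\dots,n\}$. We study
\begin{equation}\label{eqn:G}
G_n(\ep)=\sum_{g\geq0}\ep^{2g-2+n}\lla\frac{\kappa(\cL_1)}{z_1-\psi_1},\dots,\frac{\kappa(\cL_n)}{z_n-\psi_n}\rra_{g,n}.
\end{equation}

Theorem \ref{convergence} in Section \ref{sec:main} says that this sum over all genera and all degrees converges when
$$
|\ep|\,\max_I|u_I|<2\pi .
$$
The $\cL_j$ are arbitrary and all parameters are complex, so the non-equivariant and the non-semisimple points are included. If no $u_I$ vanishes, the sum continues analytically along every path that avoids the points $2\pi ik/u_I$, $k\in\bZ$. The constant $2\pi$ is optimal for every $n$.

Theorem \ref{exact} in Section \ref{sec:main} is the mirror identity at finite coupling. Take real parameters, $z_j>0$, $\cL_j=\cO$ and $\ep=i\hbar$. The Eynard-Orantin series $W_k=\sum_g\ep^{2g-2+k}\omega_{g,k}/(dx_1\cdots dx_k)$ has a Borel sum, which jumps across a Stokes line issuing from a ramification point. Its jump in all $k$ variables extends to an entire function $\Disc W_k$. On the whole interval $0<\hbar<2\pi/(u_1+\dots+u_n)$ we prove
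$$
G_n(i\hbar)=\sum_{\mu}(2\pi i)^{n-|\mu|}\int_{\bR^{|\mu|}}e^{\sum_{I\in\mu}u_Ix_I}\Disc W_{|\mu|}\prod_{I\in\mu}dx_I ,
$$
where $\mu$ runs over the set partitions of $\{1,\dots,n\}$. Both sides equal $(2\pi i)^n$ times the joint cumulant of the random variables $\sum_xe^{x/z_j}$, where $x$ runs over an explicit determinantal point process.

Analytic continuation enters in two places. First, we identify $\Disc W_k$ with the actual jump when $0<|\w_1-\w_2|\leq2\sqrt q$. For other weights it denotes the continuation of that jump, which is entire in the weights, and we do not claim that it is still the actual jump. The convergence theorem and the cumulant formula carry no such restriction. Second, the classes $\cL_j\neq\cO$ are obtained from $\cO$ by monodromy in $z_j$.

We take two formal identities as input: the theorem of \cite{FLZ}, and the $x$-$y$ duality formula of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS1}. The idea of applying the Laplace transform to the latter is due to Hock \cite{H1,H2}. The use of determinantal formulas to study Borel transforms comes from \cite{EGGGL}, and the description of Borel sums by thimbles is classical \cite{P}. The contour shifts in Section \ref{sec:process} follow \cite{BC,BG}.

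\subsection{Non-equivariant limit and the Macdonald functions}
Closed all-genus formulas in each fixed degree are given in \cite{OP}. For the stationary sector of the non-equivariant theory, Dubrovin-Yang-Zagier \cite{DYZ} found analytic $n$-point functions built from Bessel functions. When $\w_1=\w_2=0$ our point process has a kernel built from Macdonald functions, and it encodes the descendants of the identity as well. (See Section \ref{sec:noneq}.)

\subsection{Large radius limit and Hodge integrals}
Okounkov \cite{O} expressed the $n$-point function of $\psi$ classes through the Airy point process. Letting $q\to0$, we obtain the corresponding statement for linear Hodge integrals. (See Section \ref{sec:hodge}.)

\section{A-model}

\subsection{Descendant invariants}
We follow \cite[Section 2]{FLZ}. The torus $T=(\bC^*)^2$ acts on $\bP^1$ with fixed points $p_1,p_2$, and the hyperplane class satisfies $H|_{p_\alpha}=\w_\alpha$. Write $\w=\w_1-\w_2$. The tangent weights are $\chi^1=\w$ and $\chi^2=-\w$. Let $\phi_\alpha$ be the class with $\phi_\alpha|_{p_\beta}=\delta_{\alpha\beta}$. Double brackets denote equivariant invariants, summed over the degree and over additional insertions of $t^0+t^1H$. The Novikov variable is $1$, and $q=e^{t^1}$.

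The operator $\cS(z)$ is defined by $(a,\cS(z)b)=\lla a,\frac{b}{z-\psi}\rra_{0,2}$. By \cite[Section 2.5]{FLZ},
\begin{equation}\label{eqn:J}
(1,\cS(z)\phi_\alpha)=\frac{e^{(t^0+t^1\w_\alpha)/z}}{\chi^\alpha}\sum_{d\geq0}\frac{q^d}{d!\,z^d\prod_{m=1}^d(\chi^\alpha+mz)},
\end{equation}
and $(H,\cS(z)b)=z\partial_{t^1}(1,\cS(z)b)$. For $2g-2+n>0$, descendants and ancestors are related by \cite{G2}
\begin{equation}\label{eqn:ancestor}
\lla\frac{b_1}{z_1-\psi_1},\dots,\frac{b_n}{z_n-\psi_n}\rra_{g,n}
=\lla\frac{\cS(z_1)b_1}{z_1-\bar\psi_1},\dots,\frac{\cS(z_n)b_n}{z_n-\bar\psi_n}\rra_{g,n}.
\end{equation}
For $(g,n)=(0,1)$ and $(0,2)$ the left side equals $z_1(1,\cS(z_1)b_1)$ and $(\cS(z_1)b_1,\cS(z_2)b_2)/(z_1+z_2)$, respectively. The $\bar\psi_j$ are nilpotent, and for dimension reasons the ancestor correlators of $1$ and $H$ are polynomials in $\w_1,\w_2,q$. So these formulas define the descendant series for numerical $z_j$.

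\subsection{The K-theoretic framing}
Let $c_1=2H-\w_1-\w_2$. For an equivariant line bundle put
$$
\kappa(\cL)=z^{1-c_1/z}\,\Gamma(1-c_1/z)\,e^{-2\pi i\,c_1^T(\cL)/z},
$$
and extend additively to $K_T(\bP^1)$. This is the framing of \cite{FLZ}, with a power of $z$ in place of a power of $-z$. Let
$$
\cP=\{p=(\w_1,\w_2,t^0,t^1,\log z_1,\dots,\log z_n)\}=\bC^{4+n}.
$$
We call $p$ \emph{real} if all its coordinates are real. Let $G_{g,n}$ be the coefficient of $\ep^{2g-2+n}$ in \eqref{eqn:G}, with $\kappa(\cL_j)$ evaluated at $z_j$.

\begin{lemma}\label{entire}
\textup{(a)} For $(g,n)\neq(0,2)$, the function $G_{g,n}$ is entire on $\cP$.

\textup{(b)} For every $\cL$, the class $\sin(2\pi\w/z)\kappa(\cL)$ is a linear combination of the values of $\kappa(\cO)$ at $\log z$ and at $\log z+2\pi i$. The coefficients are entire in $(\w_1,\w_2,\log z)$.
\end{lemma}

\begin{proof}
Twisting by a character multiplies $\kappa$ by an entire function, so we may take $\cL=\cO(l_1p_1+l_2p_2)$. With $\nu=\w/z$, formula \eqref{eqn:J} gives
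\begin{equation}\label{eqn:bessel}
(1,\cS(z)\kappa(\cL))=\pi e^{\frac{2t^0+(\w_1+\w_2)t^1}{2z}}\;
\frac{e^{-2\pi il_1\nu}I_\nu(\frac{2\sqrt q}{z})-e^{2\pi il_2\nu}I_{-\nu}(\frac{2\sqrt q}{z})}{\sin\pi\nu}.
\end{equation}
This is entire because $I_m=I_{-m}$ for $m\in\bZ$, and (a) follows. Adding $2\pi i$ to $\log z$ multiplies $\kappa(\cO)|_{p_\alpha}$ by $e^{-2\pi i\chi^\alpha/z}$. The vectors $(1,1)$ and $(e^{-2\pi i\nu},e^{2\pi i\nu})$ have determinant $2i\sin2\pi\nu$, which gives (b).
\end{proof}

\section{B-model}

\subsection{The mirror curve and mirror symmetry in fixed genus}
Put $c=t^0+\w_2t^1$ and
$$
x(y)=c+\w y-e^y-qe^{-y},\qquad \Phi(y)=cy+\tfrac12\w y^2-e^y+qe^{-y},
$$
so that $\Phi'=x$. Up to an additive constant, $x$ is the superpotential of \cite{FLZ} at $Y=e^{y-\pi i}$. Write $\vs(v)=2\sinh(v/2)$ and $x_j=x(y_j)$. Set
$$
\omega_{0,1}=y\,dx,\qquad\omega_{0,2}=\frac{dy_1dy_2}{\vs(y_1-y_2)^2}.
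$$
The remaining $\omega_{g,n}$ are defined by the Eynard-Orantin recursion at the two zeros $P_1,P_2$ of $dx$ on $\bC/2\pi i\bZ$. As in \cite[Section 3.6]{FLZ}, the recursion kernel is $\int_{\hat y}^y\omega_{0,2}(y_1,\cdot)/(2(y-\hat y)dx)$, where $y\mapsto\hat y$ is the local involution.

For real $p$, the zeros of $dx$ have imaginary part in $\pi\bZ$. Fix $0<\theta_1<\dots<\theta_n<\pi/2$ and let $\gamma=\prod_j(\bR+i\theta_j)$. Each factor represents the SYZ dual of $\cO$.

\begin{theorem}[{Fang-Liu-Zong \cite[Section 3.7]{FLZ}}]\label{FLZ}
Let $p$ be real and $\cL_1=\dots=\cL_n=\cO$. For all $g\geq0$,
$$
\int_\gamma e^{u_1x_1+\dots+u_nx_n}\omega_{g,n}=G_{g,n}.
$$
\end{theorem}

\begin{proof}
We recall the argument in order to fix the signs and to add the case $(0,2)$. Define a cohomology-valued function $\xi(y)$ by
$$
(1,\xi)=1/x',\qquad(H,\xi)=(\partial_{t^1}x)/x'.
$$
Use the local coordinates given by $x=x(P_\alpha)+\zeta_\alpha^2/2$. At $P_\alpha$, the number $(dy/d\zeta_\alpha)^2=1/x''(P_\alpha)$ is the self-pairing of the corresponding idempotent of quantum cohomology. The polar part of $\xi$ there is the normalized idempotent divided by $\zeta_\alpha$. The graph sum of \cite{DOSS}, Givental's formula \cite{G1,G2}, and the equality of $R$-matrices in \cite[Section 3.5]{FLZ} then give, for $2g-2+n>0$,
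\begin{equation}\label{eqn:graph}
\omega_{g,n}=\sum_{k_1,\dots,k_n\geq0}\lla d(-\tfrac{d}{dx})^{k_1}\xi(y_1)\,\bar\psi_1^{k_1},\dots,d(-\tfrac{d}{dx})^{k_n}\xi(y_n)\,\bar\psi_n^{k_n}\rra_{g,n}.
\end{equation}
By \eqref{eqn:bessel} and the formula $2K_\nu(r)=\int_\bR e^{\nu s-r\cosh s}ds$, we have $\int_\bR e^{x/z}\xi\,dx=-\cS(z)\kappa(\cO)$. Integrating by parts,
$$
\int_{\bR+i\theta_j} e^{x/z}d(-\tfrac{d}{dx})^k\xi=z^{-k-1}\cS(z)\kappa(\cO).
$$
The stable cases now follow from \eqref{eqn:ancestor}.

The case $(0,1)$ is one integration by parts. For $(0,2)$, integration by parts in each variable gives
$$
(z_1+z_2)\int_\gamma e^{u_1x_1+u_2x_2}\omega_{0,2}=\int_\gamma e^{u_1x_1+u_2x_2}\,\frac{x_1'-x_2'}{2}\coth\frac{y_1-y_2}{2}\,dy_1dy_2 .
$$
The factor after the exponential equals $\partial_{t^1}x_1+\partial_{t^1}x_2-\w_1-\w_2+\frac12(x_1'+x_2')$. Its last term integrates to zero. The other terms give $(\cS(z_1)\kappa,\cS(z_2)\kappa)$, because the class of the diagonal is $H\otimes1+1\otimes H-\w_1-\w_2$.
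\end{proof}

\begin{remark}
In \cite{FLZ} the identity is printed with a factor $(-1)^{g-1}$. With the recursion kernel above there is no sign depending on $g$. For example, take $\w_1=\w_2=0$ and $q=1$. At $Y=0$ the recursion gives $\omega_{0,3}=-dY_1dY_2dY_3$ and $\omega_{1,1}=dY/24$. This agrees with \eqref{eqn:graph}, since $d\xi=-H\,dY$ there, $\lla H,H,H\rra_{0,3}=1$ and $\lla H\rra_{1,1}=-1/24$. Section \ref{sec:hodge} contains a check in all genera.
\end{remark}

\subsection{The sum over the genus at small coupling}
To a pair $(y,u)$ we attach $a=y+\ep u/2$, $b=y-\ep u/2$ and
$$
f(y,u)=e^{(\Phi(a)-\Phi(b))/\ep}=\exp\Big(u(c+\w y)-\frac{\vs(\ep u)}{\ep}(e^y+qe^{-y})\Big).
$$
For a function $F(a,b)$ define
\begin{equation}\label{eqn:bracket}
\langle F\rangle=\sum_{r\geq0}\Big(-\frac{d}{dx}\Big)^r[u^r]\,\frac{e^{-ux(y)}f(y,u)F(a,b)}{x'(y)} .
\end{equation}
Here one expands in $\ep$ first, so that the sum is finite in each order. For a function of $n$ pairs $(a_j,b_j)$, we apply this operation to every pair. Let $C_n$ be the set of $n$-cycles in the symmetric group, and let $W_n=\sum_g\ep^{2g-2+n}\omega_{g,n}/(dx_1\cdots dx_n)$.

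\begin{theorem}[{\cite[Proposition 3.1]{ABDKS1}}]\label{xy}
$$
W_n=\delta_{n,1}\frac{y_1}{\ep}-\sum_{\sigma\in C_n}\Big\langle\prod_{j=1}^n\frac1{\vs(a_j-b_{\sigma(j)})}\Big\rangle .
$$
\end{theorem}

The logarithmic corrections of \cite{ABDKS1} are absent, because $dx$ and $dy$ have the same set of poles. That paper takes $\omega_{0,1}=-y\,dx$. To convert its formula we have multiplied by $(-1)^n$ and replaced $u$ by $-u$.

\begin{proposition}\label{small}
Let all $\cL_j=\cO$. For $p$ near a real point and small $\ep\neq0$, the series \eqref{eqn:G} converges and
\begin{equation}\label{eqn:nested}
G_n(\ep)=-\sum_{\sigma\in C_n}\int_\gamma\prod_{j=1}^n\frac{f(y_j,u_j)\,dy_j}{\vs(a_j-b_{\sigma(j)})}.
\end{equation}
\end{proposition}

\begin{proof}
On $\gamma$ the functions $f$ decay doubly exponentially. For $n\geq2$ the denominators stay away from zero. So the right side is holomorphic at $\ep=0$, apart from a simple pole when $n=1$, and it may be expanded under the integral. The residue of that pole is $-z_1\int e^{u_1x}dy=G_{0,1}$.

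Every other coefficient is an integral of $e^{\sum u_jx_j}$ times a polynomial in the $u_j$. Write $u^re^{ux}=(d/dx)^re^{ux}$ and integrate by parts. This produces the operation \eqref{eqn:bracket}. Theorems \ref{xy} and \ref{FLZ} identify the coefficients for real $p$, and hence for nearby $p$.
\end{proof}

\subsection{The differential system}
The contour in \eqref{eqn:nested} cannot be kept as $\ep$ grows. We continue the integral by differential equations instead. Let
$$
\cB=\{(t^1,\log z_1,\dots,\log z_n,\ep):\ \vs(\ep u_I)\neq0\text{ for all }I\neq\emptyset\}.
$$

\begin{proposition}\label{continuation}
Each integral in \eqref{eqn:nested} continues analytically along every path in $\cB$, and remains entire in $(\w_1,\w_2,t^0)$.
\end{proposition}

\begin{proof}
Drop the factor $e^{c\sum u_j}$ and treat the $\nu_j=\w u_j$ as independent variables. Thus $f(y_j,u_j)$ is replaced by
$$
f_j=\exp\big(\nu_jy_j-\ep^{-1}(e^{a_j}-e^{b_j})+\ep^{-1}q(e^{-a_j}-e^{-b_j})\big).
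$$
Relabel the variables so that $\sigma(j)=j+1$ on $\bZ/n$. Put $Y_j=e^{y_j}$ and $\ell_j=e^{a_j}-e^{b_{j+1}}$. Let $R$ be the ring of polynomials in the $\nu_j$ with coefficients holomorphic on $\cB$. For a proper subset $E\subset\bZ/n$ and $Q\in R[Y_1^{\pm1},\dots,Y_n^{\pm1}]$, set
$$
[E,Q]=\int_\gamma\frac{Q\,f_1\cdots f_n}{\prod_{j\in E}\ell_j}\,dy_1\cdots dy_n .
$$
This is a germ at a base point of $\cB$ with real parameters and small $\ep$, and it is entire in $\nu$. Let $M$ be the $R$-module spanned by these germs.

\emph{The integral lies in $M$.} Its integrand is $\prod_j f_jY_j/\ell_j$. The monomial
$$
\vs\big(\ep(u_1+\dots+u_n)\big)\prod_jY_j=\prod_je^{a_j}-\prod_je^{b_j}
$$
lies in the ideal generated by the $\ell_j$, and its coefficient is a unit of $R$. So the integrand is a sum of terms, each lacking one of the denominators.

\emph{$M$ is finitely generated.} Fix $E$ and work modulo the germs with smaller $E$. Then $Q$ matters only modulo the $\ell_j$ with $j\in E$. Joining $j$ to $j+1$ for $j\in E$ divides $\bZ/n$ into arcs. For an arc $I$ with first element $k$, put $Z_I=e^{b_k}$. Each $Y_j$ with $j\in I$ is congruent to a unit times $Z_I$, so we may take $Q$ to be a monomial in the $Z_I$.

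Integrate by parts with the vector field $\sum_{j\in I}\partial_{y_j}$. It multiplies $Q$, and each $\ell_j$ with $j\in E$, by an integer. It multiplies $f_1\cdots f_n$ by a sum which telescopes, modulo these $\ell_j$, to
$$
\sum_{j\in I}\nu_j-\frac{e^{\ep u_I}-1}{\ep}Z_I-q\,\frac{e^{-\ep u_I}-1}{\ep}Z_I^{-1}.
$$
We obtain a three-term recurrence in the exponent of $Z_I$ whose outer coefficients are units. Hence the monomials with all exponents in $\{0,1\}$ suffice. Induction on $|E|$ proves the claim.

\emph{$M$ is closed under differentiation along $\cB$.} With $\nu$ fixed, the only new terms have one squared denominator $\ell_j^2$, with $j\in E$. Let $k$ be the first element of the arc containing $j$, and let $V=\partial_{y_k}+\dots+\partial_{y_j}$. Then $V\ell_j=e^{a_j}$ is an invertible monomial, and $V\ell_m\in\{0,\ell_m\}$ for the other $m\in E$. Integration by parts with $V$ removes the square.

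A vector $F$ of generators therefore satisfies $dF=\Omega F$, where $d$ is taken along $\cB$ and $\Omega$ has coefficients in $R$. Solving this linear system along rays extends $F$ holomorphically to any ball in $\cB$ centred at the base point. The extension is entire in $\nu$, and it satisfies the same system by the identity theorem. Repeating this step gives the continuation along any path.
\end{proof}

\subsection{The point process}\label{sec:process}
In Sections \ref{sec:process}--\ref{sec:jump}, $p$ is real and $\ep=i\hbar$ with $\hbar>0$. Define
\begin{equation}\label{eqn:K}
\K(x_1,x_2)=\frac1{(2\pi i)^2\ep}\int_{\bR+i\delta}da\int_{\bR-i\delta'}db\;\frac{e^{(\Phi(a)-x_1a-\Phi(b)+x_2b)/\ep}}{\vs(a-b)},
\end{equation}
where $0<\delta,\delta'<\pi$. We have
\begin{equation}\label{eqn:decay}
\hbar\log|e^{\Phi(s+i\theta)/\ep}|=\theta(c+\w s)-(e^s+qe^{-s})\sin\theta .
\end{equation}
So the integral converges, does not depend on $\delta,\delta'$, and is entire in $x_1,x_2,\w,c$. Put
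$$
\rho_k(x_1,\dots,x_k)=(-1)^{k-1}\sum_{\sigma\in C_k}\prod_{j=1}^k\K(x_j,x_{\sigma(j)}).
$$

\begin{lemma}\label{process}
$\K$ is the correlation kernel of a determinantal point process on $\bR$.
\end{lemma}

\begin{proof}
Let $\Psi(x)=\frac1{2\pi\hbar}\int_{\bR+i\delta}e^{(\Phi(a)-xa)/\ep}da$. For $0<\Im v<2\pi$ we have $i/\vs(v)=\int_\bR e^{-ikv}(1+e^{2\pi k})^{-1}dk$. Hence, for real $x_1,x_2$,
$$
\K(x_1,x_2)=\int_\bR\frac{\Psi(x_1-s)\overline{\Psi(x_2-s)}}{1+e^{2\pi s/\hbar}}\,ds .
$$
(This is a finite temperature kernel, of the type studied in \cite{J}.) Let $\varphi\in C_c^\infty(\bR)$. In $\int\varphi(x)\Psi(x-s)dx$, integrate over $x$ first. By \eqref{eqn:decay} the contour can then be moved to $\bR$, where $|e^{\Phi/\ep}|=1$. Plancherel's theorem shows that this function of $s$ has the same $L^2$ norm as $\varphi$.

Thus $\K$ is Hermitian with $0\leq\K\leq1$. Being continuous, it is locally of trace class. Every such kernel defines a determinantal process \cite[Theorem 3]{S}.
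\end{proof}

Let $\Lambda(u)=\sum_xe^{ux}$, summed over the points of this process. We write $\Cum$ for the joint cumulant.

\begin{proposition}\label{cumulants}
Let $\hbar_0=2\pi/(u_1+\dots+u_n)$. For $0<\hbar<\hbar_0$,
\begin{equation}\label{eqn:cum}
\Cum(\Lambda(u_1),\dots,\Lambda(u_n))=\sum_\mu\int_{\bR^{|\mu|}}e^{\sum_{I\in\mu}u_Ix_I}\rho_{|\mu|}\prod_{I\in\mu}dx_I ,
\end{equation}
and the integrals converge absolutely. This function of $\hbar$ is real analytic and tends to $+\infty$ as $\hbar\uparrow\hbar_0$. For small $\hbar$ it equals $(2\pi i)^{-n}G_n(i\hbar)$, with all $\cL_j=\cO$.
\end{proposition}

\begin{proof}
For $0<v_1,\dots,v_k<2\pi/\hbar$, attach $a_j,b_j$ to $(y_j,v_j)$ and set
$$
D(y;v)=\prod_{j=1}^kf(y_j,v_j)\cdot\det\Big[\frac{-1}{2\pi i\,\vs(a_j-b_l)}\Big]_{j,l=1}^k .
$$
We claim that
\begin{equation}\label{eqn:m}
m(v_1,\dots,v_k):=\int_{\bR^k}e^{\sum v_jx_j}\det[\K(x_j,x_l)]\,dx=\int_{\bR^k}D(y;v)\,dy .
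\end{equation}
In each term of the determinant, $x_j$ is paired with one variable $a_j$ and one variable $b_j$ of \eqref{eqn:K}. Integrate these over $\bR+i\hbar v_j/2$ and $\bR-i\hbar v_j/2$. Then
$$
e^{v_jx_j}e^{-x_j(a_j-b_j)/\ep}=e^{ix_j\Re(a_j-b_j)/\hbar},
$$
and the rest of the integrand is a Schwartz function. So each term is a Schwartz function of $x$, and Fourier inversion gives \eqref{eqn:m}.

Sorting $n$-tuples of points by their coincidences, we get
\begin{equation}\label{eqn:moment}
\mathbb E\prod_{j=1}^n\Lambda(u_j)=\sum_\mu m\big((u_I)_{I\in\mu}\big).
\end{equation}
Decomposing permutations into cycles gives \eqref{eqn:cum}. The right side of \eqref{eqn:m} is real analytic in $\hbar$ as long as all $\hbar v_j<2\pi$. The cumulant is therefore $m(u)$, where $u=u_1+\dots+u_n$, plus a function that is analytic on $(0,\hbar_0]$. Moreover
\begin{equation}\label{eqn:one}
m(u)=\frac1{4\pi\sin(\hbar u/2)}\int_\bR\exp\Big(u(c+\w y)-\frac{2\sin(\hbar u/2)}{\hbar}(e^y+qe^{-y})\Big)dy,
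\end{equation}
which tends to $+\infty$ as $\hbar\uparrow\hbar_0$.

Now let $\hbar$ be small. We show that \eqref{eqn:moment} equals $\int_\gamma D(y;u_1,\dots,u_n)\,dy$, by lowering the contours to $\bR$ in the order $1,\dots,n$. Suppose that the first $j-1$ steps have produced one term for each partition of $\{1,\dots,j-1\}$, with a real variable $y_I$ of weight $u_I$ for each block $I$.

Lowering $y_j$ gives the term in which $\{j\}$ is a new block, together with $-2\pi i$ times the residues at $b_j=a_I$. For the matrix entry $(I,j)$, this multiple of the residue is $-1$. The cofactor of that entry is minus the determinant in which the pairs $(a_I,b_I)$ and $(a_j,b_j)$ are replaced by the single pair $(a_j,b_I)$. The two factors $f$ combine to $e^{(\Phi(a_j)-\Phi(b_I))/\ep}$. So the contribution is $D$ for the merged block $I\cup\{j\}$, with its variable on $\bR+i\hbar u_j/2$. Lowering this variable to $\bR$ crosses no pole, since $\Im a>0>\Im b$ for all blocks throughout. This completes the induction.

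The same holds for every subset of the variables. Hence the cumulant is the contribution of the $n$-cycles to $\int_\gamma D\,dy$. By \eqref{eqn:nested} this is $(2\pi i)^{-n}G_n(i\hbar)$.
\end{proof}

\subsection{The Borel sum of the Eynard-Orantin invariants}
Assume $\w\neq0$. Write a formal Laurent series as $\hbar^{-N}\sum_{k\geq0}c_k\hbar^{k+1}$. We call it \emph{Borel summable} if $\sum c_k\zeta^k/k!$ converges near $0$ and continues analytically along $[0,\infty)$ to a function $\beta$ of polynomial growth. Its \emph{Borel sum} is $\hbar^{-N}\int_0^\infty e^{-\zeta/\hbar}\beta(\zeta)\,d\zeta$. The sum is defined for all $\hbar>0$ and does not depend on $N$.

For $x'(y)\neq0$ put $S_y(a)=\Phi(a)-\Phi(y)-x(y)(a-y)$. If $F$ is holomorphic near $(y,y)$, then \eqref{eqn:bracket} is the formal Gaussian expansion at $a=b=y$ of
\begin{equation}\label{eqn:gauss}
\frac1{2\pi i\ep}\iint e^{(S_y(a)-S_y(b))/\ep}F(a,b)\,da\,db,
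\end{equation}
with the sign fixed by $\langle1\rangle=1/x'(y)+O(\ep)$; see \cite[Lemma 6.3]{ABDKS2}. Indeed, in the coordinates $v=a-b$ and $\tilde x=x(\frac{a+b}2)$ the phase is $v(\tilde x-x(y))+O(v^3)$. Gaussian integration for this quadratic form replaces $v^r$ by $(-\ep\,\partial_{\tilde x})^r$.

The amplitudes in Theorem \ref{xy} have infinitely many polar lines, which a thimble may cross. We first remove them. The function
$$
A_X(a,b)=\w+\big(qe^{-(a+b)/2}-e^{(a+b)/2}\big)\,\frac{\vs(X/\w)-\vs(v)}{X/\w-v},\qquad v=a-b,
$$
is entire in $(X,a,b)$. For $X$ in a compact set, $A_X$ and $\partial_XA_X$ are $O(e^{|\Re a|+|\Re b|})$.

\begin{lemma}\label{amplitude}
Suppose that $x_j-x_l\notin2\pi i\w\bZ$ for $j\neq l$. Then $W_n=\langle F_n\rangle$, where
$$
F_1=\frac{aA_0}{\ep}-\partial_XA_X\big|_{X=0},\qquad
F_n=-\sum_{\sigma\in C_n}\prod_{j=1}^n\frac{A_{x_j-x_{\sigma(j)}}(a_j,b_{\sigma(j)})}{\w\,\vs((x_j-x_{\sigma(j)})/\w)}\quad(n\geq2).
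$$
If \eqref{eqn:gauss} is instead taken over $a_j\in\bR+\frac{\pi i}2$ and $b_j\in\bR-\frac{\pi i}2$ for every pair, then $F_n$ gives $(-2\pi i)^n\rho_n$.
\end{lemma}

\begin{proof}
We have $x(a)-x(b)=\w v+\vs(v)(qe^{-(a+b)/2}-e^{(a+b)/2})$. It follows that
\begin{equation}\label{eqn:exact}
\frac{\w\,\vs(X/\w)}{\vs(v)}-A_X=\frac{\vs(X/\w)-\vs(v)}{\vs(v)(X/\w-v)}\,\big(X-x(a)+x(b)\big).
\end{equation}
Take $X=x_j-x_l$ and multiply by $e^{(\Phi(a)-x_ja-\Phi(b)+x_lb)/\ep}$. The right side becomes a total derivative along $\partial_a+\partial_b$. So we may replace $1/\vs(v)$ by $A_X/(\w\,\vs(X/\w))$, both in the formal integrals and in \eqref{eqn:K}. This proves both assertions for $n\geq2$. For $n=1$, the second assertion follows by applying $-\partial_{x_1}$ at $x_1=x_2$ to the resulting formula for $\w\,\vs((x_1-x_2)/\w)\K(x_1,x_2)$.

For the first assertion with $n=1$, let $h(a,b)$ have at most a pole along $v=0$. The sum in \eqref{eqn:bracket} telescopes to give
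$$
\big\langle\ep^{-1}(x(a)-x(b))h+(\partial_a+\partial_b)h\big\rangle=[u^{-1}]\big(e^{-ux}fh\big).
$$
Choose
$$
h=\frac av-\ep\,\frac{\vs(v)-v}{\w v^2\vs(v)}.
$$
The identity becomes $\langle F_1+1/\vs(v)\rangle=y/\ep$. Theorem \ref{xy} then gives $W_1=\langle F_1\rangle$.
\end{proof}

Define the thimbles $\Gamma_y=\{a(s)\}$ and $\Gamma_y^*=\{b(t)\}$, for real $s,t$, by
$$
S_y(a(s))=-is^2,\quad S_y(b(t))=it^2,\quad a(0)=b(0)=y,\quad b'(0)=-ia'(0).
$$
The last condition matches the sign in \eqref{eqn:gauss}. Call $y$ \emph{regular} if $x'(y)\neq0$ and neither thimble runs into another critical point of $S_y$.

\begin{proposition}\label{borel}
Let $y_1,\dots,y_n$ be regular, with $x_j-x_l\notin2\pi i\w\bZ$ for $j\neq l$. Then $W_n$ is Borel summable. Its sum is the integral \eqref{eqn:gauss} of $F_n$ over $\prod_j\Gamma_{y_j}\times\Gamma^*_{y_j}$.
\end{proposition}

\begin{proof}
Suppose that $a\to\infty$ with $|S_y'(a)|\leq1$. Then $e^{\pm a}=O(|a|)$, so $\Re S_y(a)\sim-\w|a|^2/2$. Hence the set $\{\Re S_y=0,\ |S_y'|\leq1\}$ is bounded, locally uniformly in $y$. Outside it, $|da/d(s^2)|\leq1$. So $a(s)$ exists for all $s$, with $a'(s)=O(|s|)$ and $a(s)=O(s^2)$ as $|s|\to\infty$. The equation $S_y(a)=-is^2$ then gives $e^{\pm a(s)}=O(s^4)$. The same bounds hold for $b(t)$.

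The thimble integral is thus a finite sum of terms $\hbar^{-N}\int_{\bR^{2n}}e^{-|s|^2/\hbar}\varphi(s)\,ds$, with $\varphi$ real analytic and of polynomial growth. In polar coordinates, each integral is the Laplace transform of a constant times $\zeta^{n-1}$ times the mean of $\varphi$ over the sphere of radius $\sqrt\zeta$. This function is analytic on $[0,\infty)$ and has polynomial growth. The termwise Laplace transform of its Taylor series is the formal Gaussian expansion.
\end{proof}

\subsection{The Stokes jump}\label{sec:jump}
Let $x_*=x(y_*)$ be the maximum of $x$ on $\bR$. A value $x$ slightly larger than $x_*$ has two conjugate preimages $y_\pm(x)$ near $y_*$, with $\Im y_+>0$. We evaluate the Borel sum of $W_k$ at $y_j=y_+(x_j)$. Let $\Disc$ be the operation $F\mapsto F(x+i0)-F(x-i0)$, applied in all $k$ variables.

\begin{proposition}\label{jump}
Let $0<|\w|\leq2\sqrt q$. There are $\eta>0$ and a countable set $N$ such that, for distinct $x_1,\dots,x_k\in(x_*,x_*+\eta)\setminus N$ and all $\hbar>0$,
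\begin{equation}\label{eqn:jump}
\Disc W_k=(2\pi i)^k\rho_k(x_1,\dots,x_k).
\end{equation}
\end{proposition}

\begin{proof}
To describe the thimbles we may translate $y$, and translate and rescale $x$. So assume that $x(y)=\lambda y-\cosh y$, where $\lambda=\w/(2\sqrt q)$ and $\sinh y_*=\lambda$. Let $S(y)=\lambda y^2/2-\sinh y-xy$. For real $x$ and $y=s+i\theta$,
$$
\Re S=\tfrac\lambda2(s^2-\theta^2)-xs-\sinh s\cos\theta,\qquad\Im S=\theta(\lambda s-x)-\cosh s\sin\theta .
$$
At a critical point $y$ of $S$, we have $dS(y)/dx=-y$. In particular $\Im S(y_+)<0$.

\emph{Step 1: critical points.} For $x>x_*$ there is no real critical point. In the strip $0<\theta<\pi$, the function $x(y)$ is real only on the curve $\sinh s=\lambda\theta/\sin\theta$. It is monotone on this curve, because $dx$ has no zero in the strip. So $y_+$ is the only critical point of $S$ there.

If two critical points have the same $s$, then the real and imaginary parts of $x(y)=x$ show that they have the same $\cos\theta$ and the same $|\theta|$. So for any critical point $y'\neq y_\pm$, the function $\Re(S(y')-S(y_+))$ has nonzero derivative in $x$. Let $N$ be the countable set where one of these functions vanishes. For $x\notin N$, the thimbles of $y_+$ can run into no critical point except $y_-$.

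\emph{Step 2: the thimble $\Gamma=\Gamma_{y_+}$.} On $\Gamma$ we have $\Im S<0$, so it avoids $\bR$. We show that it also avoids the line $\theta=\pi$. By the symmetry $y\mapsto-\bar y$ we may take $0<\lambda\leq1$, so that $0<y_*<1$.

First let $x=x_*$. A point $y_*-t+i\pi$ with $\Im S\leq0$ has $t\geq\coth y_*>1$. At such a point
\begin{align*}
\Re S-S(y_*)&=\lambda\Big(\frac{t^2}2+1-\frac{\pi^2}2\Big)-t\cosh y_*-\sinh(t-y_*)\\
&<\frac{(t-1)^2}2-\sinh(t-1)<0 .
\end{align*}
The function $\Re S$ is proper on the line $\theta=\pi$. So for $x$ near $x_*$, this line has no point with $\Re S=\Re S(y_+)$ and $\Im S\leq0$.

Thus $\Gamma$ stays in the strip. For each large $|s|$, the level set of $\Re S$ has exactly one point in the strip, and $\theta\to\pi/2$ along these points. Hence $\Gamma$ joins $-\infty+\frac{\pi i}2$ to $+\infty+\frac{\pi i}2$. We orient it in this direction.

\emph{Step 3: the thimble $\Gamma^*=\Gamma^*_{y_+}$.} It meets $\Gamma$ only at $y_+$. Its incoming half lies above $\Gamma$, and so meets no critical point. Its outgoing half enters the region between $\Gamma$ and $\bR$. By Steps 1 and 2, it can neither stop nor go to infinity in that region. So it crosses $\bR$, and by conjugation symmetry it ends at $y_-$. The two rays of increasing $\Im S$ from $y_-$ form the conjugate curve $\bar\Gamma$.

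Now replace $x$ by $x+i\tau$, with $\tau\neq0$ small. Then
$$
\Re\big(S(y_+)-S(y_-)\big)=2\tau\Im y_++O(\tau^2).
$$
For $\tau>0$, the curve $\Gamma^*$ therefore passes with $y_-$ on its left, and follows $\bar\Gamma$ towards $-\infty$. For $\tau<0$ it follows $\bar\Gamma$ towards $+\infty$. In both cases $y_+$ is regular. The tail bounds in Proposition \ref{borel} are uniform in $\tau$, so the Borel sums have limits as $\tau\to\pm0$. The difference of the two limiting cycles is $-\Gamma\times\bar\Gamma$.

By \eqref{eqn:decay} we may deform $\Gamma$ and $\bar\Gamma$ to $\bR+\frac{\pi i}2$ and $\bR-\frac{\pi i}2$. Lemma \ref{amplitude} gives $\Disc W_k=(-1)^k(-2\pi i)^k\rho_k$.
\end{proof}

By \eqref{eqn:jump}, the jump has a unique extension to an entire function of $x_1,\dots,x_k$ and $\w$. From now on $\Disc W_k$ denotes this extension.

\subsection{Mirror symmetry at finite coupling}\label{sec:main}
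The single term $G_{0,2}$ may have a pole at $z_1+z_2=0$. We disregard this term when speaking of convergence.

\begin{Theorem}[Convergence of the genus expansion]\label{convergence}
Let $n\geq1$ and $\cL_1,\dots,\cL_n\in K_T(\bP^1)$.
\begin{enumerate}
\item The series \eqref{eqn:G} converges locally uniformly on
$$
\{(p,\ep)\in\cP\times\bC^*:\ |\ep u_I|<2\pi\text{ for all }I\}.
$$
\item Fix $p$ with all $u_I\neq0$. Then $G_n(\ep)$ continues analytically along every path in $\bC\setminus\bigcup_I(2\pi i/u_I)\bZ$.
\item If $p$ is real and all $\cL_j=\cO$, the radius of convergence is exactly $2\pi/(u_1+\dots+u_n)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Equivariant mirror symmetry for $\bP^1$ at finite coupling]\label{exact}
Let $n\geq1$, let $\w_1,\w_2,t^0,t^1$ be real, and let $z_1,\dots,z_n>0$. For $0<\hbar<2\pi/(u_1+\dots+u_n)$,
\begin{align*}
&\sum_{g\geq0}(i\hbar)^{2g-2+n}\lla\frac{\kappa(\cO)}{z_1-\psi_1},\dots,\frac{\kappa(\cO)}{z_n-\psi_n}\rra_{g,n}\\
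&\qquad=\sum_{\mu}(2\pi i)^{n-|\mu|}\int_{\bR^{|\mu|}}e^{\sum_{I\in\mu}u_Ix_I}\Disc W_{|\mu|}\prod_{I\in\mu}dx_I\\
&\qquad=(2\pi i)^n\Cum\big(\Lambda(u_1),\dots,\Lambda(u_n)\big).
\end{align*}
The series and the integrals converge absolutely.
\end{Theorem}

\begin{proof}[Proof of Theorems \ref{convergence} and \ref{exact}]
Put $r(p)=2\pi/\max_I|u_I|$, and first let all $\cL_j=\cO$. The set $\cP^\circ\subset\cP$ where all $u_I\neq0$ is connected. Join a real point to a given point of $\cP^\circ$ by a chain of small balls $U\subset\cP^\circ$. Proposition \ref{continuation} continues \eqref{eqn:nested} to the product of each $U$ with the universal cover of $\{0<|\ep|<\inf_Ur\}$.

On the first ball, Proposition \ref{small} shows that this function is single-valued in $\ep$, with Laurent series \eqref{eqn:G}. Both properties pass from one ball to the next by the identity theorem, since the $G_{g,n}$ are holomorphic on $\cP^\circ$. This proves (1) over $\cP^\circ$, and also (2), for the structure sheaf.

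By Lemma \ref{entire}(b), the same conclusions hold for all $\cL_j$ away from the hypersurface
$$
\prod_Iu_I\prod_j\sin(2\pi\w u_j)=0 .
$$
Every point of $\cP$ is the centre of an arbitrarily small complex disc whose boundary avoids this hypersurface. Small translates of the disc have the same property. The maximum principle, applied to the entire functions $G_{g,n}$, now gives (1). For (2), apply Cauchy's formula in $\w_1$ on a circle where no $\sin(2\pi\w u_j)$ vanishes, and continue under the integral sign.

Finally, let $p$ be real and all $\cL_j=\cO$. By (1) and Proposition \ref{cumulants}, the functions $G_n(i\hbar)$ and $(2\pi i)^n\Cum(\Lambda(u_1),\dots,\Lambda(u_n))$ are real analytic on $(0,\hbar_0)$ and agree for small $\hbar$. So they agree on the whole interval. With \eqref{eqn:cum} and \eqref{eqn:jump}, this proves Theorem \ref{exact}. The cumulant is unbounded as $\hbar\uparrow\hbar_0$, which proves (3).
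\end{proof}

\begin{remark}
In Theorem \ref{exact}, one can rotate each $z_j$ about the origin without leaving the domain of Theorem \ref{convergence}. By Lemma \ref{entire}(b), the identity for $\cO$ therefore determines \eqref{eqn:G} for all $\cL_1,\dots,\cL_n$.
\end{remark}

\section{The non-equivariant limit and the Macdonald functions}\label{sec:noneq}

Let $\w_1=\w_2=t^0=0$. Writing $\gamma_E$ for Euler's constant, we have
$$
\kappa(\cO)=z+2(\gamma_E-\log z)H,\qquad\kappa(\cO)-\kappa(\cO(-1))=-2\pi iH .
$$
These classes span $H^*(\bP^1)$. So Theorem \ref{convergence}(1) and (2) apply to arbitrary insertions of $1$ and $H$.

\begin{corollary}
Put $k(x)=K_{\frac12+\frac{ix}\hbar}(2\sqrt q/\hbar)$. In the non-equivariant theory, Theorem \ref{exact} holds for the determinantal process with kernel
$$
\frac{\sqrt q}{\pi^2i\hbar}\,e^{-\pi(x_1+x_2)/2\hbar}\;\frac{k(x_1)k(-x_2)-k(-x_1)k(x_2)}{x_1-x_2}.
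$$
\end{corollary}

\begin{proof}
Integrate by parts along $\partial_a+\partial_b$ in \eqref{eqn:K}. This shows that $(x_1-x_2)\K$ is the same integral with $1/\vs(a-b)$ replaced by $qe^{-(a+b)/2}-e^{(a+b)/2}$. The variables now separate. On the lines $a,b\in\frac{t^1}2+\bR\pm\frac{\pi i}2$, each factor is a Macdonald integral. We obtain the stated kernel times $q^{i(x_1-x_2)/2\hbar}$, and this factor cancels in all determinants.
\end{proof}

\section{The large radius limit and Hodge integrals}\label{sec:hodge}

Let $\w_2=t^0=0$. For $q=0$ and $\w>0$, the right side of \eqref{eqn:decay} still tends to $-\infty$ at least linearly at both ends of the line. So \eqref{eqn:K} converges for real $x_1,x_2$, and the proofs of Lemma \ref{process} and of \eqref{eqn:m} apply unchanged. We obtain a point process attached to the Lambert curve $x=\w y-e^y$. Define
$$
\mathcal H_n=\sum_{g\geq0}\hbar^{2g-2+n}\int_{\Mbar_{g,n}}\frac{\w^g+\lambda_1\w^{g-1}+\dots+\lambda_g}{(z_1-\psi_1)\cdots(z_n-\psi_n)},
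$$
where the unstable integrals are $z_1$ and $1/(z_1+z_2)$.

\begin{corollary}
For all complex $\w$ and nonzero $z_j$, the series $\mathcal H_n$ converges when $0<|\hbar|\max_I|u_I|<2\pi$. If moreover $\w,z_j,\hbar>0$, then the process with $q=0$ satisfies
$$
\Cum\big(\Lambda(u_1),\dots,\Lambda(u_n)\big)=\frac{\mathcal H_n}{(2\pi)^n\,\w}\prod_{j=1}^nz_j^{1+\w/z_j}\,\Gamma(1+\w/z_j).
$$
\end{corollary}

\begin{proof}
First assume that $2\w u_j\notin\bZ$ for all $j$. Then each $\phi_\alpha$ is a combination of classes $\kappa(\cL)$, with coefficients independent of $t^1$. So Theorem \ref{convergence}(1) applies to the insertions $\phi_{\alpha_1},\dots,\phi_{\alpha_n}$. By \eqref{eqn:J} and \eqref{eqn:ancestor}, each term of that series is $\prod_{j:\alpha_j=1}q^{\w u_j}$ times an entire function of $q$. The series of these entire functions converges uniformly on $|q|=1$, and hence on $|q|\leq1$.

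When all $\alpha_j=2$, the value at $q=0$ is the degree zero invariant. By localization, its genus $g$ term is $(-1)^{g-1}/\w$ times the integral in $\mathcal H_n$. This proves convergence, and the maximum principle in $\w$ removes the assumption on $\w u_j$.

For positive parameters with $2\w u_j\notin\bZ$, let $q\downarrow0$ in Theorem \ref{exact}. Only the term with all $\alpha_j=2$ survives, and $\kappa(\cO)|_{p_2}=z^{1+\w/z}\Gamma(1+\w/z)$. The cumulants converge, by dominated convergence on the right side of \eqref{eqn:m}. The remaining values of $\w>0$ follow by continuity.
\end{proof}

For $n=1$, the integral \eqref{eqn:one} at $q=0$ is a Gamma function. With $t=\hbar u$ and $k=\w u$, the corollary reads
$$
1+\sum_{g\geq1}t^{2g}\sum_{j=0}^gk^j\int_{\Mbar_{g,1}}\psi^{2g-2+j}\lambda_{g-j}=\Big(\frac{t/2}{\sin(t/2)}\Big)^{k+1}.
$$
This is the formula of Faber-Pandharipande \cite{FP}.

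\end{document}
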